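# Baxter Matrices Are Not Holonomic

Claude

*Autonomous unpublished manuscript*

*A quadrant walk behind Knuth's numbers*

**Abstract.** Knuth introduced *Baxter matrices*, a rectangular generalization of Baxter permutations, and raised the problem of counting them. We prove that their generating function by rows and columns is not D-finite. In particular, no binomial sum counts them, although one counts Baxter permutations.

For a fixed number $m$ of rows, the number of Baxter matrices is eventually a polynomial in the number of columns. We identify its leading coefficient as $\lambda_m/(2m-2)!$, where $\lambda_m$ counts certain walks in the quadrant. We then show that $\lambda_m$ is of order $(4+4\sqrt2)^m\,m^{-1-\pi/\arccos(1-\sqrt2)}$. The exponent is irrational, and this is the obstruction.

## 1. Introduction

> *In which we define Baxter matrices, recall what is known about their number, and state our results.*

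Baxter permutations [Ba64] of size $n$ are counted by the formula of Chung, Graham, Hoggatt and Kleiman [CGHK78],

$$\sum_{k=1}^{n}\frac{\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}}{\binom{n+1}{1}\binom{n+1}{2}}.$$

In 2021, Knuth [Kn21] extended their definition to rectangular matrices. This paper answers the following question in the negative:

*Is there a formula of the same kind for Baxter matrices?*

### 1.1 Baxter matrices

**Definition 1.1** ([Kn21]). An $m\times n$ matrix of 0s and 1s is a *Baxter matrix* if it has no zero row, no zero column, and, for all $1\le i<m$ and $1\le j<n$, each of the following two *pinwheels* has a segment made only of zeros.

- The first pinwheel consists of row $i$ in columns $\le j$, row $i+1$ in columns $>j$, column $j$ in rows $>i$, and column $j+1$ in rows $\le i$.
- The second pinwheel consists of row $i+1$ in columns $\le j$, row $i$ in columns $>j$, column $j$ in rows $\le i$, and column $j+1$ in rows $>i$.

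A permutation matrix is Baxter exactly when the permutation is. We write $\mathrm{Bax}(m,n)$ for the number of $m\times n$ Baxter matrices, and set

$$F_m(y)=\sum_{n\ge1}\mathrm{Bax}(m,n)\,y^n,\qquad F(x,y)=\sum_{m\ge1}F_m(y)\,x^m .$$

A series is *D-finite*, or *holonomic*, if it satisfies a non-trivial linear differential equation with polynomial coefficients in each of its variables. Three lines of earlier work are relevant here.

- The closest is due to Spahn [Sp23]. He proved that, for fixed $m$, the number $\mathrm{Bax}(m,n)$ is eventually a polynomial in $n$ of degree $2m-2$. He also proved Knuth's conjecture that a Baxter matrix has fewer than $m+n$ ones. To our knowledge, the dependence of these polynomials on $m$ was not known.
- Bostan, Raschel and Salvy [BRS14] showed that many quadrant walks have non-D-finite series, because the exponents given by Denisov and Wachtel [DW15] are irrational. Their method has been applied to strong-Baxter permutations [BGRR18] and to plane bipolar posets [FNS24]. We use it in our last step.
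- A standard way to prove that a bivariate series is not D-finite is to show that the poles of its coefficients accumulate, as Rechnitzer did for self-avoiding polygons [Re06]. This cannot work here, since the only pole of $F_m$ is $y=1$. We study the leading term at that pole instead.

### 1.2 Overview of the main results

**Theorem 1.2.** *The series $F(x,y)$ satisfies no non-trivial linear differential equation in $x$ with coefficients in $\mathbb C[x,y]$. In particular, it is not D-finite.*

Binomial sums, in the sense of [BLS17], have D-finite generating functions. Hence $\mathrm{Bax}(m,n)$ is not a binomial sum, however many summation indices are allowed.

Theorem 1.2 comes from the leading coefficients of Spahn's polynomials.

**Theorem 1.3.** *There are positive integers $(\lambda_m)_{m\ge1}=(1,2,8,40,230,\dots)$ such that, for every fixed $m$,*

$$\mathrm{Bax}(m,n)\sim \lambda_m\,\frac{n^{2m-2}}{(2m-2)!}\qquad\text{as } n\to\infty .$$

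*They satisfy*

$$\lambda_m\asymp(4+4\sqrt2)^m\;m^{-1-\pi/\arccos(1-\sqrt2)},$$

*and the series $\Lambda(t)=\sum_m\lambda_mt^m$ is not D-finite.*

The exponent of $m$ is about $-2.572$, whereas it is $-4$ for Baxter permutations. Our third result interpolates between the two.

A column is *light* if it contains exactly one 1, and *heavy* if it contains more. A matrix is *light* if all its columns are. Let $G_m(y)$ count light Baxter matrices with $m$ rows by their number of columns, and set

$$N_m(y)=(1-y)^{2m-1}\,y^{-m}\,G_m(y),\qquad \Delta=\Delta(y)=1+\sqrt{1+2y-y^2}.$$

**Theorem 1.4.** *The function $N_m$ is a polynomial. Its value at $0$ is the number of Baxter permutations of size $m$, and its value at $1$ is $\lambda_m$. For every fixed $y\in(0,1]$,*

$$N_m(y)\asymp(4\Delta)^m\,m^{-1-p},\qquad\text{where}\quad p=\frac{\pi}{\arccos\big((1-2y)/\Delta\big)} .$$

**Remark 1.5.** Theorem 1.2 concerns the two-parameter array. It does not decide whether the diagonal series $\sum_n\mathrm{Bax}(n,n)t^n$ is D-finite.

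Section 2 reduces the leading coefficient to light matrices. Section 3 encodes these by walks, and Section 4 estimates the number of walks. Section 5 proves the statements on D-finiteness.

### 1.3 Notation

We write $a_m\asymp b_m$ if $a_m/b_m$ stays between two positive constants for large $m$. The constants $c,C>0$ may depend on $y$ and change from line to line. We set $\mathbb N=\{0,1,2,\dots\}$. Random quantities are written in bold. An integer interval $[a,b]$ is empty when $a>b$.

## 2. Reduction to light matrices

> *In which the pinwheel conditions become conditions on words, and heavy columns turn out to be negligible when the number of rows is fixed.*

### 2.1 Reading a matrix between two rows

Consider an $m\times n$ matrix of 0s and 1s with no zero row or column. Let $L_i$ and $R_i$ be the columns of the leftmost and rightmost 1 in row $i$.

For $0\le i\le m$, define a word $w_i$ with one letter for each column:

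- $\mathsf U$ if all the 1s of the column are in rows $\le i$;
- $\mathsf D$ if they are all in rows $>i$;
- $\mathsf X$ otherwise.

Light columns never receive the letter $\mathsf X$. For $1\le i<m$, set

$$I_i^+=[L_i,R_{i+1}],\qquad I_i^-=[L_{i+1},R_i].$$

Below, a star denotes any number of repetitions, and $\mathsf X^{?}$ denotes at most one $\mathsf X$.

**Lemma 2.1.** *The matrix is Baxter if and only if, for all $1\le i<m$, the restriction of $w_i$ to $I_i^+$ has the form $\mathsf U^*\mathsf X^{?}\mathsf D^*$, and its restriction to $I_i^-$ has the form $\mathsf D^*\mathsf X^{?}\mathsf U^*$.*

*Proof.* The two horizontal segments of the first pinwheel at $(i,j)$ are both non-zero exactly when $j,j+1\in I_i^+$. Its two vertical segments are both non-zero exactly when $w_i(j)\in\{\mathsf D,\mathsf X\}$ and $w_i(j+1)\in\{\mathsf U,\mathsf X\}$. So the first pinwheel condition says that, inside $I_i^+$, the letters $\mathsf D$ and $\mathsf X$ can only be followed by $\mathsf D$. This is the first form. The second pinwheel is the mirror image. ∎

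A matrix is *reduced* if no two adjacent light columns are equal.

**Lemma 2.2.** *Replacing a light column by two adjacent copies does not change whether a matrix is Baxter.*

*Proof.* A column lies in $I_i^+$ exactly when row $i$ has a 1 weakly to its left and row $i+1$ has a 1 weakly to its right. Hence each copy lies in $I_i^+$ if and only if the original did, and the other columns are unaffected. The same holds for $I_i^-$. The operation therefore at most doubles a letter $\mathsf U$ or $\mathsf D$ in the words of Lemma 2.1, which has no effect on the required forms. ∎

Consequently, each Baxter matrix is obtained in exactly one way from a reduced one, by replacing every light column with a positive number of copies. With $Y=y/(1-y)$, we get

$$F_m(y)=\sum_{A}y^{h(A)}\,Y^{k(A)}. \tag{1}$$

Here $A$ runs over reduced Baxter matrices with $m$ rows, and $h(A)$ and $k(A)$ are its numbers of heavy and light columns. The series $G_m$ is the part of this sum with $h(A)=0$.

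### 2.2 The width of a reduced matrix

The next bound recovers Spahn's bound on the degree. It also shows which matrices contribute to the leading term.

**Lemma 2.3.** *A reduced Baxter matrix with $m$ rows, $h$ heavy columns and $k$ light columns satisfies $k+h\le 2m-1$.*

*Proof.* Consider the $2(m-1)$ pairs $(i,\pm)$ with $1\le i<m$. A heavy column *occupies* $(i,\pm)$ if it lies in $I_i^\pm$ and its letter in $w_i$ is $\mathsf X$. A pair of adjacent light columns *occupies* $(i,\pm)$ if both lie in $I_i^\pm$ and their letters in $w_i$ differ. By Lemma 2.1, each $(i,\pm)$ has at most one occupant.

*Each pair $(j,j+1)$ of adjacent light columns is an occupant at least once.* Let their 1s be in rows $r$ and $r'$. Since the matrix is reduced, $r\ne r'$, and by mirror symmetry we may assume $r<r'$. Take the largest $i\in[r,r'-1]$ with $L_i\le j$. Either $i+1=r'$ or $L_{i+1}>j$, and in both cases $R_{i+1}\ge j+1$. The two letters in $w_i$ are $\mathsf U$ and $\mathsf D$, so the pair occupies $(i,+)$.

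*Each heavy column is an occupant at least twice.* A column with a 1 in row $i$ or in row $i+1$ always lies in $I_i^+\cup I_i^-$. Let the first and last 1s of the heavy column be in rows $r<r'$. Its letter is $\mathsf X$ in both $w_r$ and $w_{r'-1}$. If $r'>r+1$, it therefore occupies one of $(r,\pm)$ and one of $(r'-1,\pm)$. If $r'=r+1$, it lies in both $I_r^+$ and $I_r^-$, and occupies both pairs.

The light columns form at most $h+1$ stretches, so there are at least $k-h-1$ adjacent light pairs. Thus $(k-h-1)+2h\le 2(m-1)$. ∎

We *define* $\lambda_m$ as the number of reduced light Baxter matrices of size $m\times(2m-1)$. It is positive: put the 1s of the successive columns in rows $1,2,\dots,m,\dots,2,1$.

**Corollary 2.4.** *Both $(1-y)^{2m-1}F_m(y)$ and $(1-y)^{2m-1}G_m(y)$ are polynomials with value $\lambda_m$ at $y=1$. In particular, $\mathrm{Bax}(m,n)\sim\lambda_m n^{2m-2}/(2m-2)!$ for fixed $m$.*

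*Proof.* By Lemma 2.3, the sum (1) is finite and $k(A)\le 2m-1$. Equality forces $h(A)=0$. ∎

## 3. Light matrices as walks in the quadrant

> *In which we build a light matrix row by row, recording how many blocks of columns remain to be filled on each side.*

Recording unfilled blocks is an idea of Françon and Viennot [FV79], which Viennot applied to Baxter permutations [Vi81]. The difference here is that one row may enter two blocks, or enclose a new one.

### 3.1 Gaps

In a light matrix, the words $w_i$ use only $\mathsf U$ and $\mathsf D$. A *gap* of $w_i$ is a maximal run of letters $\mathsf D$.

For $i\ge1$, the columns $L_i$ and $R_i$ have letter $\mathsf U$ in $w_i$. So every gap is a *left*, *inner* or *right* gap, according to its position relative to $[L_i,R_i]$. Row $i$ is *open* if $w_i$ has an inner gap, and *closed* otherwise. The last row is closed.

**Lemma 3.1.** *A light matrix with no zero row is Baxter if and only if the following holds for every $1\le i<m$.*

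*(a) If row $i$ is open, then $w_i$ has exactly one inner gap, and this gap contains all the 1s of row $i+1$.*

*(b) If row $i$ is closed, then each 1 of row $i+1$ lies in the nearest left gap or in the nearest right gap.*

*Proof.* Conditions (a) and (b) directly give the forms required by Lemma 2.1.

Conversely, suppose that the matrix is Baxter, and take a 1 of row $i+1$, in column $j$. If $j>L_i$, then $j\in I_i^+$, so $j$ belongs to the first gap to the right of $L_i$. If $j<R_i$, then $j\in I_i^-$, so $j$ belongs to the first gap to the left of $R_i$. At least one of these inequalities holds. This proves (b).

If row $i$ is open, the two gaps just named are the leftmost and the rightmost inner gap. Thus $j$ lies in an inner gap and satisfies both inequalities. The two gaps therefore coincide, which proves (a). ∎

We now list the possible rows of a *reduced* light Baxter matrix. Write $1$ for a 1 of the new row, $\circ$ for a gap that remains after it, and $[\circ]$ for an optional such gap. Two 1s placed in the same gap must be separated by a $\circ$, and the new row has at most one inner gap.

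A row contained in a single gap replaces that gap by one of

$$[\circ]\,1\,[\circ]\quad\text{(closed)},\qquad\qquad [\circ]\,1\circ1\,[\circ]\quad\text{(open)}. \tag{2}$$

This includes the first row, since $w_0$ is a single gap.

A row that meets two gaps is called a *bridge*. Let a vertical bar stand for the non-empty block of filled columns between these gaps. A closed bridge has the shape

$$[\circ]\,1\mid 1\,[\circ]. \tag{3}$$

An open bridge has one of four shapes:

$$[\circ]\,1\circ{}\mid 1\,[\circ],\qquad [\circ]\,1\circ1\mid 1\,[\circ],\qquad\text{or their mirror images.} \tag{4}$$

In every case there are exactly two optional gaps, one at each end.

### 3.2 The bijection

An *elementary move* consists of a letter $a\in\{\mathsf o,\mathsf l,\mathsf r,\mathsf b\}$ and a pair of bits $\varepsilon\in\{0,1\}^2$. Its *displacement* is $\varepsilon-e(a)$, where

$$e(\mathsf o)=(0,0),\quad e(\mathsf l)=(1,0),\quad e(\mathsf r)=(0,1),\quad e(\mathsf b)=(1,1).$$

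A *history* is a sequence of elementary moves whose displacements form a walk from $(0,0)$ to $(0,0)$ in $\mathbb N^2$.

**Proposition 3.2.** *Reduced light Baxter matrices with $m$ rows are in bijection with histories of length $m-1$ in which each occurrence of the consecutive letters $\mathsf{bo}$ is decorated by one of the four shapes (4).*

*Proof.* For $i<m$, set $a_i=\mathsf o$ if row $i$ is open. Otherwise set $a_i=\mathsf l$, $\mathsf r$ or $\mathsf b$, according to whether row $i+1$ meets only the nearest left gap, only the nearest right gap, or both. Let $\varepsilon_i$ record which optional gaps of row $i$ are present. Row $i$ is an open bridge exactly when $a_{i-1}a_i=\mathsf{bo}$, and we then record its shape.

Let $Z_i\in\mathbb N^2$ count the left and right gaps of $w_i$ that row $i+1$ does not meet, with $Z_0=(0,0)$. These gaps stay on the same side when row $i+1$ is placed. Hence

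$$Z_i=Z_{i-1}+\varepsilon_i-e(a_i).$$

Since $w_m$ has no gap, $Z_{m-1}=(0,0)$ and row $m$ has no optional gap. We obtain a decorated history.

Conversely, take a decorated history. Start from a single symbol $\circ$ and perform the substitutions (2)–(4) that it prescribes, ending with a closed row without optional gaps. The required gaps exist because the walk stays in $\mathbb N^2$. None remains at the end because the walk returns to the origin. The final word, with each 1 labeled by its row, is a light matrix with no zero row.

During this process, two symbols $\circ$ are never adjacent, and each is eventually replaced by at least one 1. So these symbols are exactly the gaps of the matrix. It is Baxter by Lemma 3.1. It is reduced because two 1s of the same row are always separated by a gap or by older columns. The two constructions are inverse to each other. ∎

### 3.3 Independent moves

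Row $i$ contains $1+\mathbf 1_{\{a_i=\mathsf o\}}+\mathbf 1_{\{a_{i-1}=\mathsf b\}}$ ones, unless it is an open bridge. With weight $Y$ for each 1, the four shapes of an open bridge have total weight

$$2Y^2+2Y^3=Y^3\Big(1+\frac{2-y}{y}\Big).$$

By (1) and Proposition 3.2,

$$G_m(y)=Y^m\sum Y^{\#\mathsf o+\#\mathsf b}\Big(1+\frac{2-y}{y}\Big)^{\#\mathsf{bo}},$$

where the sum is over undecorated histories of length $m-1$. Equivalently,

$$N_m(y)=\sum y^{\#\mathsf o+\#\mathsf b}\,(1-y)^{\#\mathsf l+\#\mathsf r}\Big(1+\frac{2-y}{y}\Big)^{\#\mathsf{bo}}.$$

Expanding the last factor amounts to marking some occurrences of $\mathsf{bo}$. These occurrences cannot overlap, so we can treat each marked one as a single *fused move* $\mathsf f$, which has length 2 and carries four bits. This gives the following.

**Proposition 3.3.** *Give the moves the weights*

$$\mathsf o,\mathsf b:\ y,\qquad\quad \mathsf l,\mathsf r:\ 1-y,\qquad\quad \mathsf f:\ y(2-y).$$

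*Then $N_m(y)$ is the total weight of the sequences of moves, of total length $m-1$, that become histories when each $\mathsf f$ is replaced by $\mathsf{bo}$.*

In particular, $N_m$ is a polynomial. By definition, $N_m(0)$ counts light $m\times m$ Baxter matrices, that is, Baxter permutations. Corollary 2.4 gives $N_m(1)=\lambda_m$.

**Example 3.4.** We have $N_1=1$, $N_2=2$ and $N_3=6+2y$. At $y=1$ only the moves $\mathsf o,\mathsf b,\mathsf f$ remain, each with weight 1. Sorting the sequences by their number of fused moves gives $\lambda_3=7+1=8$, $\lambda_4=30+10=40$ and $\lambda_5=146+80+4=230$.

Fix $y\in(0,1]$. Since $\Delta^2=2\Delta+y(2-y)$, we can define a random move by choosing its letter with probabilities

$$\mathsf o,\mathsf b:\ \frac y\Delta\ \text{each},\qquad \mathsf l,\mathsf r:\ \frac{1-y}{\Delta}\ \text{each},\qquad \mathsf f:\ \frac{y(2-y)}{\Delta^2},$$

and then choosing independent fair bits. Let $\boldsymbol\xi\in\{-1,0,1\}^2$ be its displacement and $\boldsymbol\tau\in\{1,2\}$ its length. A move of length $\tau$ has probability $(4\Delta)^{-\tau}$ times its weight.

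Let $P_m$ be the probability that an i.i.d. sequence of moves has an initial segment of total length $m-1$ that expands to a history. Then

$$N_m(y)=(4\Delta)^{m-1}P_m. \tag{5}$$

We record three properties of $(\boldsymbol\xi,\boldsymbol\tau)$.

- *Symmetry.* It has the same law as $(-\boldsymbol\xi,\boldsymbol\tau)$. To see this, complement all bits, exchange $\mathsf o$ with $\mathsf b$, and exchange $\mathsf l$ with $\mathsf r$, keeping $\mathsf f$ fixed. In particular, $\boldsymbol\xi$ is centered.
- *Covariance.* Given any letter, each coordinate of $\boldsymbol\xi$ has second moment $1/2$. The product of the coordinates has conditional mean $1/4$ for $\mathsf o$ and $\mathsf b$, mean $-1/4$ for $\mathsf l$ and $\mathsf r$, and mean $0$ for $\mathsf f$. So their correlation is
 $$\rho=\frac{2y-1}{\Delta}\in(-1,1).$$
- *Aperiodicity.* Its support contains $(0,0,1)$, $(1,0,1)$, $(0,1,1)$ and $(0,0,2)$, whose differences generate $\mathbb Z^3$.

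## 4. Counting the walks

> *In which we estimate the probability of an excursion when time is measured in rows rather than in moves.*

Let $(\mathbf S_k,\mathbf T_k)$ be the sum of $k$ independent copies of $(\boldsymbol\xi,\boldsymbol\tau)$. Set $\mu=\mathbb E[\boldsymbol\tau]$ and $p=\pi/\arccos(-\rho)$. Let $E_k$ be the event that $\mathbf S_1,\dots,\mathbf S_k\in\mathbb N^2$.

### 4.1 Two inputs

The first input is the following case of [DW15, Theorems 1 and 3].

**Theorem 4.1** (Denisov–Wachtel). *Consider a centered walk in $\mathbb Z^2$ with bounded steps and correlation $\rho\in(-1,1)$, for which the step $(1,1)$ has positive probability. Then $\mathbb P(E_k)\asymp k^{-p/2}$. Moreover, conditionally on $E_k$, the vector $\mathbf S_k/\sqrt k$ converges in law to a distribution with positive density on $(0,\infty)^2$.*

To match the setting of [DW15], translate the walk by $(1,1)$ and apply a linear map that makes the covariance the identity. The quadrant then becomes a cone of angle $\arccos(-\rho)$.

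The second input is the local central limit theorem [BR76, §22], applied to the aperiodic walk $(\mathbf S,\mathbf T)$ in $\mathbb Z^3$. It gives

$$\sup_{z,t}\ \mathbb P(\mathbf S_J=z,\ \mathbf T_J=t)\le CJ^{-3/2}. \tag{6}$$

For each fixed $K$ and all large $J$, it also gives a lower bound $c_KJ^{-3/2}$ whenever $|z|+|t-\mu J|\le K\sqrt J$.

We need one refinement of (6). If $|\mathbf T_J-\mu J|=u$, then the sum over one of the two halves of the walk deviates from its mean by at least $u/2$. Apply Chebyshev's inequality to that half and (6) to the other. This gives

$$\mathbb P(\mathbf S_J=z,\ \mathbf T_J=t)\le \frac{CJ^{-3/2}}{1+(t-\mu J)^2/J}.$$

Summing over $J$, we obtain, uniformly in $z$ and $t$,

$$\sum_{m/6\le J\le m}\mathbb P(\mathbf S_J=z,\ \mathbf T_J=t)\le\frac Cm . \tag{7}$$

### 4.2 Excursions of given total length

**Lemma 4.2.** *Let $g(m)=\sum_{N}\mathbb P(E_N,\ \mathbf S_N=0,\ \mathbf T_N=m)$. Then $g(m)\asymp m^{-1-p}$.*

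*Proof.* We cut an excursion into its first $k$ moves, its last $k$ moves, and a middle part of $J=N-2k$ moves. Read backwards from the origin, the last part is a walk that stays in $\mathbb N^2$. By symmetry, its steps have the original law.

*Upper bound.* Take $k=\lfloor m/6\rfloor$. Since $m/2\le N\le m$, we have $m/6\le J\le m$. By Theorem 4.1, the two outer parts both stay in the quadrant with probability at most $Cm^{-p}$. Given these parts, the displacement and total length of the middle part are prescribed. We drop the requirement that it stay in the quadrant and sum over $J$ using (7). This yields $g(m)\le Cm^{-1-p}$.

*Lower bound.* Fix a small $\delta>0$, to be chosen below. Set

$$k=\Big\lfloor\frac{(1-\delta)m}{2\mu}\Big\rfloor,\qquad Q=\big[\sqrt m,\ (1+\sqrt\delta)\sqrt m\,\big]^2 .$$

Call an outer part *good* if it stays in $\mathbb N^2$, ends in $Q$, and has total length within $m^{2/3}$ of $\mu k$. By Theorem 4.1, the first two conditions hold with probability at least $c_\delta m^{-p/2}$. By Hoeffding's inequality, the third fails with probability at most $2e^{-cm^{1/3}}$. So each outer part is good with probability at least $\frac12c_\delta m^{-p/2}$ for large $m$.

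Given two good outer parts, the middle part must join two points $z,z'\in Q$ and have total length $m'=\delta m+O(m^{2/3})$. Consider the integers $J$ with $|\mu J-m'|\le\sqrt{\delta m}$. For large $m$ there are at least $\frac12\sqrt{\delta m}$ of them, and they satisfy $J\sim\delta m/\mu$. Since $|z-z'|\le\sqrt{2\delta m}$, the local limit theorem gives

$$\mathbb P(\mathbf S_J=z'-z,\ \mathbf T_J=m')\ge c_1J^{-3/2}$$

for large $m$, where $c_1>0$ does not depend on $\delta$.

Suppose that such a middle part leaves $\mathbb N^2$. Then either its first half reaches distance $\sqrt m$ from $z$, or its reversed second half reaches distance $\sqrt m$ from $z'$. By Kolmogorov's maximal inequality, each of these events has probability at most $CJ/m\le C\delta$. Applying (6) to the other half, we find that the middle parts leaving the quadrant have total probability at most $C_2\,\delta J^{-3/2}$, where $C_2$ does not depend on $\delta$.

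Choose $\delta<c_1/(2C_2)$. Summing over $J$, the middle parts that stay in the quadrant have total weight at least $c/m$. Multiplying by the probability that both outer parts are good gives $g(m)\ge cm^{-1-p}$. ∎

*Proof of Theorem 1.4.* The statements on $N_m(0)$ and $N_m(1)$ were proved after Proposition 3.3.

The only difference between $P_m$ and $g(m-1)$ is that a history must also be in $\mathbb N^2$ halfway through each fused move. Hence $P_m\le g(m-1)$.

For the other direction, take any sequence counted by $g(m-3)$. Precede it by the move $\mathsf o$ with bits $(1,1)$, and follow it by the move $\mathsf b$ with bits $(0,0)$. The original sequence now runs in $(1,1)+\mathbb N^2$. An elementary move lowers each coordinate by at most 1, so the halfway conditions hold. Therefore

$$\Big(\frac{y}{4\Delta}\Big)^2g(m-3)\le P_m\le g(m-1).$$

We conclude by (5) and Lemma 4.2. ∎

## 5. Non-holonomy

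> *In which an irrational exponent excludes a differential equation, first for the leading coefficients and then for the whole series.*

We use the theorem of André, Chudnovsky and Katz in the following form; see [An00, §3] and [FR14, §4].

**Theorem 5.1.** *Let $f$ be a D-finite series with integer coefficients and radius of convergence $t_0\in(0,\infty)$. On an interval $(t_0-\eta,t_0)$, the function $f$ is a finite sum of terms*

$$(t_0-t)^{r}\,\log^{k}(t_0-t)\,\varphi(t),$$

*where $r\in\mathbb Q$, $k\in\mathbb N$, and $\varphi$ is analytic at $t_0$.*

In particular, $f(t)\sim a\,(t_0-t)^r\log^k(t_0-t)$ as $t\uparrow t_0$, for some $a\ne0$, $k\in\mathbb N$ and *rational* $r$.

*Proof of Theorem 1.3.* The asymptotics for fixed $m$ are given by Corollary 2.4.

At $y=1$ we have $\Delta=1+\sqrt2$ and $\rho=\sqrt2-1$. Theorem 1.4 then gives $\lambda_m\asymp t_0^{-m}m^{-1-p}$, where

$$t_0=\frac1{4+4\sqrt2},\qquad p=\frac{\pi}{\vartheta}\in(1,2),\qquad \vartheta=\arccos(1-\sqrt2).$$

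The number $p$ is irrational. Otherwise $2\cos\vartheta=2-2\sqrt2$ would be a sum of two roots of unity, so all its algebraic conjugates would have modulus at most 2. But $2+2\sqrt2$ is one of them.

Since $1<p<2$, the estimate on $\lambda_m$ gives

$$\Lambda''(t)\asymp\sum_{m\ge1}m^{1-p}(t/t_0)^m\asymp(t_0-t)^{p-2}\qquad\text{as } t\uparrow t_0 .$$

If $\Lambda$ were D-finite, then so would be $\Lambda''$, which has integer coefficients. Theorem 5.1 would force $p-2\in\mathbb Q$, a contradiction. ∎

*Proof of Theorem 1.2.* Suppose that

$$\sum_{j=0}^{r}a_j(x,y)\,\partial_x^jF=0,$$

where the $a_j$ are polynomials, not all zero. Each coefficient of a power of $x$ in this equation is a finite linear relation between the rational functions $F_m(y)$. So the equation holds in $\mathbb C(y)[[x]]$.

Substitute $y=1-s$ and $x=s^2t$. Then $F=sH$, where

$$H(t,s)=\sum_{m\ge1}s^{2m-1}F_m(1-s)\,t^m .$$

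By Corollary 2.4, $H\in\mathbb C[s][[t]]$ and $H(t,0)=\Lambda(t)$. The equation becomes

$$\sum_{j=0}^{r}s^{2(r-j)}\,a_j(s^2t,\,1-s)\,\partial_t^jH=0 .$$

Its coefficients are polynomials in $s$ and $t$, not all zero. Divide them by the largest power of $s$ that divides them all, and then set $s=0$. We obtain a non-trivial linear differential equation for $\Lambda$ with coefficients in $\mathbb C[t]$. This contradicts Theorem 1.3. ∎

**Remark 5.2.** The same proof applies to any family of Baxter matrices that contains all the light ones and is closed under duplicating light columns and under the reverse operation. For instance, $\sum_mG_m(y)x^m$ is not D-finite.

## 6. Open problems

- Is $\sum_n\mathrm{Bax}(n,n)t^n$ D-finite? We expect not. Corollary 2.4 gives no information on square matrices, so our argument does not apply to them.
- What is the exponential growth rate of $\mathrm{Bax}(n,n)$? With heavy columns, the letters $\mathsf X$ must be recorded along with the gaps, and the two counters of Section 3 no longer suffice.
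- Does $\Lambda$ satisfy a non-linear algebraic differential equation? If not, the substitution used for Theorem 1.2 shows that $F$ satisfies none in $x$ either.
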